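\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newcommand{\R}{\mathbb{R}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the classification of singular solutions to the critical biharmonic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Frank and K\"onig proved that every positive solution of
\[ \Delta^2 u = u^\frac{n+4}{n-4} \qquad \text{in}\ \R^n \setminus \{0\}, \quad n\geq 5, \]
with a non-removable singularity is $|x|^{-\frac{n-4}{2}}$ times a periodic function of $\ln|x|$, and that these periodic functions are parametrized by their minimum. We give a short proof whose only input beyond elementary ODE theory is Lin's theorem on radial symmetry. It is organized around a second order equation $v''=-k*f(v)$, with a positive kernel $k$, which holds for all positive global solutions of the radial problem.
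\end{abstract}

%%%%%%%%%%%%%%%%%%%%%

\section{Introduction and main results}

This paper concerns positive solutions $u\in C^4(\R^n\setminus\{0\})$ of
\begin{equation}
\label{pde}
\Delta^2 u = u^\frac{n+4}{n-4} \qquad\text{in}\ \R^n\setminus\{0\} \,,
\end{equation}
where $n\geq 5$. They describe conformal metrics of constant $Q$-curvature on the punctured space. The singularity at the origin is called \emph{removable} if $u$ extends to a solution on $\R^n$. The solutions for which this fails were classified by Frank and K\"onig \cite{FK}, and our purpose is to give a simpler proof of their result.

Like \cite{FK}, we start from a theorem of Lin \cite[Theorem 4.2]{Lin}: \emph{a positive solution of \eqref{pde} with a non-removable singularity is radially symmetric about the origin.} This is the only result that we quote. Put
\[
\alpha=\frac{n-4}{2}\,,\qquad p=\frac{n+4}{n-4}=\frac{\alpha+4}{\alpha}\,,\qquad a_0=\Big(\frac{n(n-4)}{4}\Big)^{\frac{n-4}{4}} \,.
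\]
A positive radial function $u(x)=|x|^{-\alpha}v(\ln|x|)$ solves \eqref{pde} if and only if
\begin{equation}
\label{ode}
\big(\partial_t^2-\alpha^2\big)\big(\partial_t^2-(\alpha+2)^2\big)v=|v|^{p-1}v \qquad\text{in}\ \R\,.
\end{equation}
The classification consists of the following two theorems.

\begin{theorem}[Frank--K\"onig] \label{thm ode}
\begin{enumerate}
\item[(i)] Every solution $v\in C^4(\R)$ of \eqref{ode} satisfies $\inf_\R|v|\leq a_0$. Equality holds precisely for the non-zero constant solutions.
\item[(ii)] For each $a\in(0,a_0)$, equation \eqref{ode} has a bounded solution $v\in C^4(\R)$ with minimal value $a$, and any two such solutions are translates of each other. The solution is periodic, with exactly one local maximum and one local minimum per period, and it is symmetric about each of them.
\end{enumerate}
\end{theorem}

Let $v_a$ be the solution in (ii) normalized by $v_a(0)=a$, and let $L_a$ be its minimal period. We also put $v_{a_0}\equiv a_0$ and $L_{a_0}=0$.

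\begin{theorem}[Frank--K\"onig] \label{thm pde}
If $u\in C^4(\R^n\setminus\{0\})$ is a positive solution of \eqref{pde} with a non-removable singularity at the origin, then
\[ u(x)=|x|^{-\frac{n-4}{2}}\,v_a(\ln|x|+L) \]
for some $a\in(0,a_0]$ and $L\in[0,L_a]$.
\end{theorem}

The proof in \cite{FK} is built on van den Berg's theorem that a bounded solution of \eqref{ode} is determined by $v(0)$ and $v'(0)$; see \cite[Theorem 1]{vdB} and its precursor \cite{BCT}. That theorem is reproved in \cite{FK}, but five more ODE results are quoted there. They are the ordering of bounded solutions by their energy, a lemma on limits at infinity and a pointwise energy inequality \cite[Theorem 2, Lemma 4, Corollary 6]{vdB}, as well as two lemmas of Guo, Huang, Wang and Wei \cite[Lemmas 2.1 and 2.6]{GHWW}.

The classification has since been extended to other nonlinearities \cite{FK2}, to the critical Lane--Emden system \cite{HJZZ}, to all integer orders \cite{Ko} and to all fractional orders \cite{ADKRWY}. Of the recent proofs, K\"onig's \cite{Ko} is closest to ours. It does not use the energy. Instead it begins by quoting the two-sided bound $0<\inf v\leq\sup v<\infty$ for singular solutions from PDE work of Du and Yang (see \cite[Proposition 2.1]{Ko}), which excludes unbounded and homoclinic solutions from the outset. The proof below quotes neither this bound nor any of the five results above.

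To explain the method, we write \eqref{ode} as
\begin{equation}
\label{ode f}
v^{(4)}-Av''=f(v)\,,\qquad f(s)=|s|^{p-1}s-Bs\,,
\end{equation}
where $A=\alpha^2+(\alpha+2)^2$ and $B=\alpha^2(\alpha+2)^2=a_0^{p-1}$. Note that $A^2>4B$. The second order analogue of this problem is Newton's equation $v''=-f(v)$. We will see that every positive global solution of \eqref{ode f} obeys Newton's equation with an averaged force,
\begin{equation}
\label{newton}
v''=-k*f(v)\,,\qquad k(t)=\frac{e^{-\sqrt A\,|t|}}{2\sqrt A}\,.
\end{equation}
This identity comes from inverting $A-\partial_t^2$, and it shortens the proof in three places.
\begin{itemize}
\item It shows at once that $v$ is bounded, that $v$ crosses the level $a_0$ unless it is constant, and that its limits at infinity, if they exist, are zeros of $f$.
\item It bounds $|v''|$ at a maximum point. With this bound, the uniqueness of the homoclinic solution follows from the same comparison principle that gives symmetry, and no ordering theorem is needed.
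\item Evaluated at $t=0$, it is a scalar fixed point equation for the shooting parameter. After a truncation of $f$, existence follows from the intermediate value theorem, with no discussion of blow-up.
\end{itemize}

Several ingredients are due to others. The comparison principle (Proposition \ref{comparison}) is a slight variant of the one in \cite{BCT,vdB,FK}, and its use for symmetry and periodicity is the same as in \cite{FK}. The first step in Lemma \ref{lemma newton} is the usual test function method; see \cite{MP}. Proving uniqueness of a homoclinic solution from the vanishing of its energy and a comparison argument goes back to Amick and Toland \cite{AT,AT2}. The crossing property appears in \cite{GHWW} and in \cite[Lemma 2.4]{Ko}, and we use it to exclude the limit $a_0$ as is done in \cite{Ko}, where limits are likewise computed from a convolution formula. The general scheme of our existence proof, a fixed point theorem followed by a comparison argument, is also that of \cite[Section 4]{Ko}. Finally, the fact that phase curves lie inside the homoclinic loop is used in \cite{ADKRWY}.

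%%%%%%%%%%%%%%%%%%%

\section{Classification of positive global ODE solutions}

From now on, a \emph{solution} is of class $C^4$ on all of $\R$. In this section we determine the positive solutions of \eqref{ode f}. (Sign-changing solutions are also described in \cite{FK}, but neither theorem requires that description.)

We first collect some elementary facts. Equation \eqref{ode f} is invariant under translations and reflections of $t$ and under $v\mapsto -v$. The function $f$ vanishes at $0$ and $a_0$, is negative in between, and is strictly increasing on $[a_0,\infty)$. Applying the identity
\[ (\partial_t^2-s^2)(\cosh t)^{-s}=-s(s+1)(\cosh t)^{-s-2} \]
with $s=\alpha$ and $s=\alpha+2$, we obtain the well-known homoclinic solution
\[
V(t)=a_1(\cosh t)^{-\alpha}\,,\qquad a_1=\big(\alpha(\alpha+1)(\alpha+2)(\alpha+3)\big)^{\frac1{p-1}}>a_0\,.
\]
The kernel $k$ in \eqref{newton} has integral $1/A$. If $\psi$ is continuous and $\sup_t\int_t^{t+1}|\psi|<\infty$, then splitting the integral $\int k(t-s)\psi(s)\diff s$ at $s=t$ shows that $k*\psi\in C^2(\R)$, that $k*\psi$ and $(k*\psi)'$ are bounded, and that
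\begin{equation}
\label{green}
(k*\psi)''=A\,k*\psi-\psi\,.
\end{equation}

Our goal in this section is the following result.

\begin{proposition}\label{classification}
Every positive solution $v$ of \eqref{ode f} is of one of the following types:
\begin{enumerate}
\item[(a)] $v\equiv a_0$;
\item[(b)] $v$ is a translate of $V$;
\item[(c)] there are $c<d$ such that $v'\neq0$ on $(c,d)$ and $v$ is symmetric about both $c$ and $d$.
\end{enumerate}
\end{proposition}

A solution of type (c) is obtained from a strictly monotone arc by repeated reflection. Hence it has minimal period $2(d-c)$, and its critical points are $c+j(d-c)$, $j\in\mathbb Z$. These are alternately global minima and global maxima, and $v$ is symmetric about each of them.

The proof uses the following comparison principle, whose short proof is in the appendix. We allow a general nonlinearity $g$, because we will apply it both to $f$ and to a truncation of $f$.

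\begin{proposition}\label{comparison}
Let $g:\R\to\R$ be locally Lipschitz with $s\mapsto g(s)+Bs$ non-decreasing. Let $v$ and $w$ be solutions of
\begin{equation}
\label{ode g}
v^{(4)}-Av''=g(v)
\end{equation}
with bounded second derivatives, and let $z=v-w$. Suppose that at some point $t_0$ we have $z'(t_0)=0$ and either
\[
\text{\rm (i)}\quad z(t_0)=0\qquad\qquad\text{or}\qquad\qquad\text{\rm (ii)}\quad z''(t_0)\geq\tfrac A2\,z(t_0)\geq0\,.
\]
Then $v\equiv w$.
\end{proposition}

We now derive the identity announced in the introduction. No growth assumption is made on~$v$.

\begin{lemma}\label{lemma newton}
Let $v$ be a positive solution of \eqref{ode f}. Then \eqref{newton} holds, and $v$, $v''$ and $v'''$ are bounded. Moreover, unless $v\equiv a_0$,
\begin{equation}
\label{crossing}
\inf_\R v<a_0<\sup_\R v\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi(t)=(1-t^2)_+^{\alpha+4}$. This is a $C^4$ function whose derivatives up to order four are bounded in absolute value by a multiple of $(1-t^2)_+^\alpha=\varphi^{1/p}$. Convolving the equation with $\varphi$ and using H\"older's inequality, we find
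\[
\varphi*v^p=(\varphi^{(4)}-A\varphi''+B\varphi)*v\leq C\,\varphi^{1/p}*v\leq C'(\varphi*v^p)^{1/p}\,.
\]
Since $p>1$, the function $\varphi*v^p$ is bounded. So the integrals of $v^p$ over intervals of length one are uniformly bounded, and the same follows for $v$ and $|f(v)|$.

By \eqref{ode f} and \eqref{green}, the function $h=v''+k*f(v)$ satisfies $h''=Ah$. It is therefore a linear combination of $e^{\pm\sqrt A\,t}$ and, as $\varphi$ is even, $\varphi*h$ is a positive multiple of $h$. But $\varphi*h=\varphi''*v+\varphi*(k*f(v))$ is bounded. Hence $h\equiv0$, which is \eqref{newton}. In particular, $v''$ and $v'''$ are bounded. So is $v$, because Taylor's formula gives $v(t)\leq\frac12\int_{t-1}^{t+1}v+\frac16\|v''\|_\infty$.

If \eqref{crossing} fails, then $f(v)$ does not change sign, so $v$ is convex or concave by \eqref{newton}. Being bounded on $\R$, it is constant, and the only positive constant solution is $a_0$.
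\end{proof}

The second lemma is the uniqueness of the homoclinic solution.

\begin{lemma}\label{lemma homoclinic}
Let $v_1$ and $v_2$ be positive solutions of \eqref{ode f} which attain their maximum at $0$ and tend to $0$ as $t\to\infty$. Then $v_1\equiv v_2$.
\end{lemma}

\begin{proof}
Let $M_i=v_i(0)$ and $\kappa_i=-v_i''(0)\geq0$. By \eqref{crossing} we may assume that $M_1\geq M_2>a_0$. Then $f(M_2)>0$ and $f(v_2)\leq f(M_2)$ on $\R$, so \eqref{newton} gives
\begin{equation}
\label{curvature}
\kappa_2\leq f(M_2)/A\,.
\end{equation}
Let $F(s)=\int_0^sf$. By \eqref{ode f}, the energy
\[ -v_i'''v_i'+\tfrac12(v_i'')^2+\tfrac A2(v_i')^2+F(v_i) \]
has derivative zero. As $t\to\infty$, we have $v_i''\to0$ by \eqref{newton} and dominated convergence, and then $v_i'\to0$ by Taylor's formula, while $v_i'''$ stays bounded. So the energy vanishes, and at $t=0$ this reads $\kappa_i^2=-2F(M_i)$. Consequently,
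\[
(\kappa_2-\kappa_1)(\kappa_2+\kappa_1)=2\int_{M_2}^{M_1}f(s)\diff s\geq2f(M_2)(M_1-M_2)\geq0\,.
\]
Thus $\kappa_1\leq\kappa_2$, and $\kappa_2+\kappa_1\leq2f(M_2)/A$ by \eqref{curvature}. Inserting this on the left side, we get
\[ \kappa_2-\kappa_1\geq A(M_1-M_2)\,. \]
For $z=v_1-v_2$ this says $z''(0)\geq Az(0)\geq0$. Since $z'(0)=0$, Proposition \ref{comparison}(ii) gives $v_1\equiv v_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{classification}]
Let $v\not\equiv a_0$ be a positive solution. By Lemma \ref{lemma newton}, $v$ and $v''$ are bounded and \eqref{crossing} holds. If $v'(t_0)=0$, then Proposition \ref{comparison}(i) applies to $v$ and $v(2t_0-\cdot)$. Hence $v$ is symmetric about each of its critical points.

Suppose that $v$ has at least two critical points. Being symmetric about two points, it is periodic. Any component $(c,d)$ of the non-empty open set $\{v'\neq0\}$ is then bounded, and its endpoints are critical points. So $v$ is of type (c).

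Suppose that $v$ has at most one critical point. Then it is monotone near $\pm\infty$ and has finite limits $\ell_\pm\geq0$ there. By \eqref{newton} and dominated convergence, $v''(t)\to-f(\ell_\pm)/A$ as $t\to\pm\infty$. Since $v$ is bounded, this forces $f(\ell_\pm)=0$, that is, $\ell_\pm\in\{0,a_0\}$. As $\sup v>a_0$, the supremum is attained, say at $t=0$ after a translation. This is the only critical point, so $v$ is even and decreasing on $[0,\infty)$. Therefore $\ell_+=\inf v<a_0$, and so $\ell_+=0$. Lemma \ref{lemma homoclinic} now gives $v\equiv V$.
\end{proof}

%%%%%%%%%%%%%%%%%

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{thm ode}}

For part (i), note that if $v$ has a zero, then $\inf|v|=0<a_0$. Otherwise $|v|$ is a positive solution, and by Lemma \ref{lemma newton} either $|v|\equiv a_0$, or $v$ is non-constant and $\inf|v|<a_0$.

For part (ii), fix $a\in(0,a_0)$. A solution with infimum $a$ is positive and must be of type (c) in Proposition \ref{classification}. It therefore has the asserted shape, and after a translation it satisfies $v(0)=a$ and $v'(0)=0$. Its second derivative is bounded, so uniqueness follows from Proposition~\ref{comparison}(i).

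It remains to prove existence. Let $g=f$ on $[0,a_1]$, and extend $g$ by $0$ to the left and by $f(a_1)$ to the right. Then $g$ is bounded and Lipschitz, and $g(s)+Bs$ is non-decreasing. For $\beta\in\R$, let $w_\beta$ be the solution of \eqref{ode g} with
\[ w_\beta(0)=a\,,\qquad w_\beta'(0)=0\,,\qquad w_\beta''(0)=\beta\,,\qquad w_\beta'''(0)=0\,. \]
Because $g$ is globally Lipschitz, $w_\beta$ exists on all of $\R$, is even, and depends continuously on $\beta$ at each $t$. The function
\[ \beta\mapsto-\int_\R k(t)\,g(w_\beta(t))\diff t \]
is bounded, and it is continuous by dominated convergence. By the intermediate value theorem it has a fixed point $\beta$. Let $v=w_\beta$ for this value. Then $h=v''+k*g(v)$ is even, vanishes at $0$, and satisfies $h''=Ah$ by \eqref{green}. Hence $h\equiv0$, and so $v''$ is bounded.

Next we show that $v$ stays in the range where $g=f$. Consider the open set
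\[
\Omega=\Big\{(\xi,\eta)\in\R^2:\ 0<\xi<a_1\,,\ \ \eta^2<\alpha^2\xi^2\big(1-(\xi/a_1)^{2/\alpha}\big)\Big\}\,.
\]
Since $V'=-\alpha V\tanh t$, its boundary consists of the origin and the curve $\{(V(t),V'(t)):t\in\R\}$. The zero function and the translates of $V$ solve \eqref{ode g} and have bounded second derivatives. If the curve $(v,v')$ met $\partial\Omega$, then by Proposition \ref{comparison}(i) $v$ would be one of these functions, and the whole curve would lie in $\partial\Omega$. But it passes through $(a,0)\in\Omega$. Therefore
\begin{equation}
\label{inside}
(v(t),v'(t))\in\Omega\qquad\text{for all}\ t\in\R\,.
\end{equation}
In particular $0<v<a_1$, so $v$ is a bounded positive solution of \eqref{ode f}.

Finally, $a$ is a critical value of $v$ different from $a_0$ and $a_1$. So $v$ is of type (c), and $a$ is either its minimum or its maximum. Since $\max v>a_0$ by \eqref{crossing}, we conclude that $a=\min v$.
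\qed

\subsection{Proof of Theorem \ref{thm pde}}

By Lin's theorem, $u(x)=|x|^{-\alpha}v(\ln|x|)$ with a positive solution $v$ of \eqref{ode}, to which we apply Proposition \ref{classification}. If $v=V(\cdot+\ln\lambda)$ for some $\lambda>0$, then
\[ u(x)=a_1\Big(\frac{2\lambda}{1+\lambda^2|x|^2}\Big)^{\alpha} \]
extends smoothly to the origin, contrary to the hypothesis. If $v\equiv a_0$, we take $a=a_0$ and $L=0$. Otherwise $v$ is periodic, and $a=\min v$ lies in $(0,a_0)$ by \eqref{crossing}. Theorem \ref{thm ode}(ii) then gives $v=v_a(\cdot+L)$ for some $L\in\R$, which we may reduce modulo $L_a$.
\qed

We remark that \eqref{inside} also gives $|v_a'|<\alpha v_a$. This recovers the known fact that the singular solutions are strictly decreasing in $|x|$.

%%%%%%%%%%%%%%%%%%%%%%%%

\section{Appendix: Proof of Proposition \ref{comparison}}

The argument is that of \cite{BCT,vdB,FK}, written as a linear system with non-negative coefficients.

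We may take $t_0=0$. In case (i) we can arrange $z''(0)\geq0$ by exchanging $v$ and $w$, so it suffices to treat case (ii). Reflecting both functions in $t$ preserves the hypotheses, so we may also assume that $z'''(0)\geq0$. Let $y=z''-\frac A2z$. Subtracting the equations for $v$ and $w$ gives
\[
z''=\tfrac A2\,z+y\,,\qquad y''=\tfrac A2\,y+qz\,,
\]
where
\[ q=\frac{A^2}4+\frac{g(v)-g(w)}{v-w}\geq\frac{A^2}{4}-B>0 \]
on the set $\{v\neq w\}$, and $q=0$ elsewhere. Thus $X=(z,z',y,y')$ satisfies
\[ X(t)=X(0)+\int_0^tN(s)X(s)\diff s \]
with a measurable, locally bounded matrix $N$. All entries of $N$ and of $X(0)$ are non-negative. Hence the Picard iterates starting from $X(0)$ have non-negative entries on $[0,\infty)$, and so does their limit $X$. In particular,
\[ z'\geq0\qquad\text{and}\qquad0\leq\tfrac A2\,z\leq z''\qquad\text{on}\ [0,\infty)\,. \]
Since $z''$ is bounded, $z$ is a bounded, convex, non-decreasing function on $[0,\infty)$. It is therefore constant there, and the last inequality shows that the constant is zero. By uniqueness for the initial value problem, $v\equiv w$ on $\R$.
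\qed

\begin{thebibliography}{99}

\bibitem{AT}
C.~J. Amick and J.~F. Toland.
\newblock Homoclinic orbits in the dynamic phase-space analogy of an elastic strut.
\newblock {\em European J. Appl. Math.}, 3(2):97--114, 1992.

\bibitem{AT2}
C.~J. Amick and J.~F. Toland.
\newblock Global uniqueness of homoclinic orbits for a class of fourth order equations.
\newblock {\em Z. Angew. Math. Phys.}, 43(4):591--597, 1992.

\bibitem{ADKRWY}
J.~H. Andrade, A.~DelaTorre, T.~K\"onig, J.~Ratzkin, J.~Wei, and H.~Yang.
\newblock Classification of {D}elaunay-type singular solutions to higher-order fractional {Y}amabe equations.
\newblock Preprint, arXiv:2612.27151, 2026.

\bibitem{BCT}
B.~Buffoni, A.~R. Champneys, and J.~F. Toland.
\newblock Bifurcation and coalescence of a plethora of homoclinic orbits for a {H}amiltonian system.
\newblock {\em J. Dynam. Differential Equations}, 8(2):221--279, 1996.

\bibitem{FK}
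R.~L. Frank and T.~K\"onig.
\newblock Classification of positive singular solutions to a nonlinear biharmonic equation with critical exponent.
\newblock {\em Anal. PDE}, 12(4):1101--1113, 2019.
\newblock We refer to the version of November 2017, arXiv:1711.00776.

\bibitem{FK2}
R.~L. Frank and T.~K\"onig.
\newblock Singular solutions to a semilinear biharmonic equation with a general critical nonlinearity.
\newblock {\em Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl.}, 30(4):817--846, 2019.

\bibitem{GHWW}
Z.~Guo, X.~Huang, L.~Wang, and J.~Wei.
\newblock On {D}elaunay solutions of a biharmonic elliptic equation with critical exponent.
\newblock arXiv:1708.04660, 2017.

\bibitem{HJZZ}
X.~Huang, Y.~Jiang, F.~Zhou, and X.~Zhou.
\newblock Delaunay classification of positive singular solutions to the critical {L}ane--{E}mden system.
\newblock Preprint, arXiv:2611.09029, 2026.

\bibitem{Ko}
T.~K\"onig.
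\newblock Classification and non-degeneracy of {D}elaunay-type solutions to the polyharmonic {Y}amabe equation.
\newblock Preprint, arXiv:2612.02331, 2026.

\bibitem{Lin}
C.-S. Lin.
\newblock A classification of solutions of a conformally invariant fourth order equation in {${\bf R}^n$}.
\newblock {\em Comment. Math. Helv.}, 73(2):206--231, 1998.

\bibitem{MP}
E.~Mitidieri and S.~I. Pohozaev.
\newblock A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities.
\newblock {\em Proc. Steklov Inst. Math.}, 234, 2001.

\bibitem{vdB}
J.~B. van~den Berg.
\newblock The phase-plane picture for a class of fourth-order conservative differential equations.
\newblock {\em J. Differential Equations}, 161(1):110--153, 2000.

\end{thebibliography}

\end{document}
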